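\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of heteroclinic connections\\[1ex]
in the one-dimensional Ohta-Kawasaki model}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Cyranka and Wanner proved that, at a specific choice of parameters, the
homogeneous state of the one-dimensional Ohta-Kawasaki model is joined by
heteroclinic orbits to two local and two suspected global energy minimizers.
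Their proof takes several thousand steps of validated numerical integration.
We give a short proof which can be checked by hand. It also shows that the
suspected global minimizers are global, and that there are no others.

The homogeneous state has two unstable modes, and symmetry separates them.
Where only one of them is present, the quadratic part of the energy obeys a
reverse Cauchy-Schwarz inequality. One application of this inequality shows
that each symmetry class contains at most one pair of nonzero equilibria, and
the gradient structure then forces the connections. Two more applications,
with explicit test functions, give stability under perturbations which break
the symmetry.

\section{Introduction}
The purpose of this paper is to prove, without a computer, the theorem of
Cyranka and Wanner~\cite{CW} on heteroclinic connections in the
\emph{Ohta-Kawasaki diblock copolymer model}. By that theorem, solutions which
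start arbitrarily close to the homogeneous state can end at stable states of
different energies.

The proof in~\cite{CW} encloses a piece of the unstable manifold by cone
conditions and self-consistent bounds, and transports it into validated basins
of attraction by $1510$ and $2310$ integration steps in interval arithmetic.
Rigorous integration has since been simplified and extended, with applications
to the same model, by van den Berg and Breden~\cite{BB} and by Lessard and
Takayasu~\cite{LT}. In~\cite{BGLV}, connecting orbits are instead forced by
validated equilibria and their indices. All of these arguments are
computer-assisted. The classical analysis of one-dimensional minimizers
in~\cite{Mu,RW} concerns the limit of thin interfaces. We know of no earlier
proof of the theorem of~\cite{CW} by hand.

\subsection{The diblock copolymer model and the main result}
On $\Omega=(0,1)$ and for total mass $\mu=\int_\Omega u\,dx=0$, the energy of
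Ohta and Kawasaki~\cite{OK} is
\begin{equation}\label{energy}
  E_{\epsilon,\sigma}[u]=\int_\Omega\left(\frac{\epsilon^2}{2}u_x^2
  +\frac{(1-u^2)^2}{4}+\frac{\sigma}{2}\bigl|(-\Delta)^{-1/2}u\bigr|^2\right)dx ,
\end{equation}
where $\Delta$ is the Neumann Laplacian. Its gradient flow in $H^{-1}$ is
\begin{equation}\label{dbcp}
  u_t=-\left(\epsilon^2u_{xx}+u-u^3\right)_{xx}-\sigma u\quad\text{in }\Omega,
  \qquad u_x=u_{xxx}=0\quad\text{on }\partial\Omega .
\end{equation}
A numerical study of its equilibria and long-term dynamics can be found
in~\cite{JSW}. We prove the following.

\begin{theorem}[Existence of heteroclinic connections]\label{thmintro}
Let $\lambda=1/\epsilon^2=16\pi^2$, $\sigma=16$ and $\mu=0$. Then~\eqref{dbcp}
has exactly two nonzero equilibria $\pm u^{(2)}$ which are even about the
midpoint of~$\Omega$, and exactly two nonzero equilibria $\pm u^{(3)}$ which
are odd about it. There is a heteroclinic connection from the homogeneous
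state $u\equiv0$ to each of these four states. All four are asymptotically
stable strict local minimizers of~\eqref{energy} in the space of all
$H^1$-functions of mass zero. The states $\pm u^{(2)}$ are the only global
minimizers, so that $\pm u^{(3)}$ have strictly larger energy.
\end{theorem}

This contains \cite[Theorem~1.1]{CW} and its rescaled form
\cite[Theorem~4.1]{CW}. The target states are specified there by marks in a
bifurcation diagram, and are described as symmetric states with dominant
harmonic~$2$ (the suspected global minimizers) or~$3$ (the local minimizers).
By the uniqueness statement of Lemma~\ref{lemunique} they are $\pm u^{(2)}$ and
$\pm u^{(3)}$. Appendix~\ref{app} confirms this from their tabulated Fourier
coefficients. Global minimality was left open in~\cite{CW}.

\subsection{Framework of the proof}
The unstable modes at zero are $\cos2\pi x$ and $\cos3\pi x$. Each lies in an
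invariant subspace which excludes the other, as was already observed and used
in~\cite{CW}. In such a subspace the unstable manifold is a curve, and the
decay of the energy drives it towards nonzero equilibria. This reasoning is
familiar from the Chafee-Infante problem \cite[Section~5.3]{He}. What remains
is to identify the limit and to prove that it is stable in the whole space.

We do both with the reverse Cauchy-Schwarz inequality for quadratic forms with
one negative direction, also known as Acz\'el's inequality~\cite{Ac}. Our
uniqueness argument adapts a standard one for Gross-Pitaevskii ground states,
see for example~\cite{CCM}, with a count of negative directions in place of
the maximum principle. Stability requires only rough bounds on the size and
shape of the equilibria, and these follow from the energy and the equation.
Bounds of this kind for the Swift-Hohenberg equation appear in~\cite{PR}.

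\subsection{Structure of the paper}
Section~\ref{secsetting} fixes the scaling and the notation.
Section~\ref{sectools} collects the tools, from which the theorem is deduced
in Section~\ref{secproof}. One of them, the coupling condition, is verified in
Section~\ref{secverify}. We close with some comments in
Section~\ref{secconcl}, and compare with the data of~\cite{CW} in
Appendix~\ref{app}.

\section{Problem formulation and basic setting}\label{secsetting}
With $\pi x$ and $\pi^2t$ as new variables, equation~\eqref{dbcp} at the given
parameters becomes
\begin{equation}\label{pde}
  u_t=-\left(\frac1{16}u_{xx}+u-u^3\right)_{xx}-\frac{16}{\pi^2}\,u
  \quad\text{on }(0,\pi),
\end{equation}
with the same boundary conditions. The phase space is
$X=\{v\in H^1(0,\pi):\int_0^\pi v\,dx=0\}$. We write
\[
  \ip vw=\frac2\pi\int_0^\pi vw\,dx,\qquad \|v\|^2=\ip vv,\qquad
  e_k(x)=\cos kx,\qquad v_k=\ip v{e_k}.
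\]
The $e_k$ with $k\ge1$ are orthonormal. Since $\|1\|^2=2$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{cs}
  \|v\|^4\le2\|v^2\|^2 .
\end{equation}
In Fourier coefficients, \eqref{pde} reads
\begin{equation}\label{ode}
  \dot u_k=-k^2\left(c_ku_k+(u^3)_k\right),\qquad
  c_k=\frac{k^2}{16}+\frac{16}{\pi^2k^2}-1,\qquad k\ge1 .
\end{equation}
Only $c_2$ and $c_3$ are negative, and we put $\gamma_q=-c_q$ for $q=2,3$.
From $9.8696<\pi^2<9.8697$ one finds
\begin{equation}\label{numbers}
\begin{gathered}
  0.3447<\gamma_2<0.3448,\qquad 0.2573<\gamma_3<0.2574,\qquad
  c_1>0.68,\qquad c_4>0.101,\\
  c_5>0.62,\qquad c_6>1.29,\qquad c_7>2,\qquad c_8>3,\qquad
  c_k>4\ \text{ for }k\ge9 .
\end{gathered}
\end{equation}
These are the only numerical data which enter the proof.

Let $Q(v,w)=\sum_{k\ge1}c_kv_kw_k$ and $Q(v)=Q(v,v)$. The
energy~\eqref{energy} equals $\frac14+\frac12E$, where
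\begin{equation}\label{E}
  E(v)=\tfrac12Q(v)+\tfrac14\|v^2\|^2\;\ge\;\tfrac1{32}\|v_x\|^2-\tfrac12 .
\end{equation}
For $q=2,3$ we have $E(te_q)=-\frac12\gamma_qt^2+\frac3{16}t^4$, and so
\begin{equation}\label{trial}
  \min_{t\in\R}E(te_q)=-\tfrac13\gamma_q^2 .
\end{equation}
The equilibria are the critical points of $E$, that is, the functions $u\in X$
with
\begin{equation}\label{EL}
  Q(u,v)+\ip{u^3}v=0\quad\text{for all }v\in X .
\end{equation}
They solve a polynomial ordinary differential equation in~$x$ and are therefore
real analytic. Taking $v=u$ shows that every equilibrium satisfies
\begin{equation}\label{virial}
  \|u^2\|^2=-Q(u)=-4E(u).
\end{equation}

\begin{definition}[Symmetry classes]
A function is \emph{even} if $v(\pi-x)=v(x)$, and \emph{odd} if
$v(\pi-x)=-v(x)$. Equivalently, it contains only modes $e_k$ with even,
respectively odd,~$k$. For $q=2,3$ let $X_q$ be the closed span of
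$e_q,e_{3q},e_{5q},\dots$ in~$X$. Finally, let
\[
  Z_2=\{v\in L^2(0,\pi):v_3=0\},\qquad Z_3=\{v\in L^2(0,\pi):v_2=0\}.
\]
\end{definition}
Thus $X_q\subset Z_q$, even functions lie in $Z_2$, and odd functions lie
in~$Z_3$. A function $v\in X$ belongs to $X_q$ exactly when its cosine series
satisfies $v(x+\pi/q)=-v(x)$. Cubing preserves this property, so~\eqref{pde}
restricts to an equation on~$X_q$.

\section{Gradient dynamics, uniqueness, and the coupling condition}
\label{sectools}
\subsection{Gradient dynamics}
The operator $\frac1{16}\Delta^2$ is positive and self-adjoint with compact
resolvent on the mean-free space $H^{-1}$, whose squared norm is
$\sum_{k\ge1} v_k^2/k^2$. Its fractional power space of order $1/2$ is~$X$. The
other terms in~\eqref{pde} form a continuous polynomial map $X\to H^{-1}$.
Along solutions we have $\frac d{dt}E(u)=-\sum_{k\ge1}\dot u_k^2/k^2$, so
forward orbits are bounded by~\eqref{E}. The following textbook facts
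therefore hold in~$X$, and likewise in~$X_q$.
\begin{itemize}
\item[(F1)] Solutions exist for all positive times, and $E$ decreases strictly
along nonconstant ones. Forward orbits are precompact. Their $\omega$-limit
sets are nonempty, connected, and consist of equilibria
\cite[Sections~3.3, 3.5 and~4.3]{He}.
\item[(F2)] A hyperbolic equilibrium with $n$ unstable eigenvalues has an
$n$-dimensional local unstable manifold. Each point of it lies on a solution
which tends to the equilibrium as $t\to-\infty$ \cite[Theorem~5.2.1]{He}.
\item[(F3)] If the linearization at an equilibrium has its spectrum in
$\{\operatorname{Re}z\le-\delta\}$ for some $\delta>0$, then the equilibrium
is asymptotically stable \cite[Theorem~5.1.1]{He}.
\end{itemize}

\subsection{The reverse Cauchy-Schwarz inequality and uniqueness}
From now on $q\in\{2,3\}$. For $h\in L^2(0,\pi)$ we set
$D(h)=-\sum_{k\ge1}h_k^2/c_k$.

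\begin{lemma}[Test function inequality]\label{lemtest}
Let $\varphi\in X$ and $g\in L^2(0,\pi)$. Suppose that $h=g\varphi$ lies
in~$Z_q$ and that $D(h)>0$. Then
\[
  Q(v)+\frac{\|g\|^2}{D(h)}\,\|\varphi v\|^2\ge0
  \quad\text{for all }v\in X\cap Z_q .
\]
\end{lemma}
\begin{proof}
The function $z=\sum_{k\ge1}(h_k/c_k)e_k\in X\cap Z_q$ satisfies
$Q(z,v)=\ip hv$ and $Q(z)=-D(h)<0$. In particular $z_q\ne0$. For $t=-v_q/z_q$
the function $v+tz$ contains neither $e_2$ nor~$e_3$. Hence
\[
  0\le Q(v+tz)=Q(v)+2t\ip hv-t^2D(h)\le Q(v)+\frac{\ip hv^2}{D(h)} .
\]
Finally, $\ip hv^2=\ip g{\varphi v}^2\le\|g\|^2\|\varphi v\|^2$.
\end{proof}

\begin{lemma}[Uniqueness and size of equilibria]\label{lemunique}
Let $u\in Z_q$ be a nonzero equilibrium. Then $\pm u$ are the only nonzero
equilibria in~$Z_q$. Moreover,
\begin{gather}
  Q(v)+\|uv\|^2\ge0\quad\text{for all }v\in X\cap Z_q, \label{same}\\
  \tfrac43\gamma_q\le u_q^2\le2\gamma_q,\qquad
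  -\tfrac12\gamma_q^2\le E(u)\le-\tfrac13\gamma_q^2 . \label{size}
\end{gather}
\end{lemma}
\begin{proof}
Take $\varphi=u$ and $g=u^2$ in Lemma~\ref{lemtest}. By~\eqref{EL} we have
$h_k=-c_ku_k$ for $k\ge1$. So $h\in Z_q$, and $D(h)=-Q(u)=\|g\|^2>0$
by~\eqref{virial}. This proves~\eqref{same}. Next, \eqref{virial} gives
\[
  E(v)-E(u)=\tfrac12\left(Q(v)+\|uv\|^2\right)+\tfrac14\|v^2-u^2\|^2 .
\]
Thus $u$ minimizes $E$ on $X\cap Z_q$, and every minimizer $v$ has $v^2=u^2$.
Any nonzero equilibrium $v\in Z_q$ is a minimizer by the same argument, and
analyticity then yields $v=\pm u$.

Minimality and~\eqref{trial} give $-4E(u)\ge\frac43\gamma_q^2$. By~\eqref{cs}
and~\eqref{virial} we also have
\[
  \tfrac12u_q^4\le\|u^2\|^2=-4E(u)=-Q(u)\le\gamma_qu_q^2 .
\]
Together these inequalities imply~\eqref{size}.
\end{proof}

\subsection{The coupling condition}
For an even or odd equilibrium, \eqref{same} controls perturbations of the same
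parity. The next lemma will control those of the opposite parity. Put
\begin{equation}\label{theta}
  \theta_2=\tfrac43,\qquad\theta_3=1.01,\qquad\text{so that}\quad
  \theta_q<4\gamma_q .
\end{equation}

\begin{lemma}[Coupling condition]\label{lemcouple}
Let $\varphi=e_q+r$, where $r\in X$ and $r_q=0$.
\begin{itemize}
\item[(a)] Let $q=2$, and suppose that $r$ is even and
\begin{equation}\label{shape}
  6r_4^2+24r_6^2+48\sum_{k\ge8}r_k^2\le1 .
\end{equation}
Then $Q(v)+\theta_2\|\varphi v\|^2\ge0$ for all odd $v\in X$.
\item[(b)] Let $q=3$, and suppose that $r\in X_3$, $r_9\le0$ and
$\|r\|\le1/31$. Then $Q(v)+\theta_3\|\varphi v\|^2\ge0$ for all even $v\in X$.
\end{itemize}
\end{lemma}
We derive both parts from Lemma~\ref{lemtest} in Section~\ref{secverify}.

\section{Proof of the main result}\label{secproof}
In view of Lemma~\ref{lemunique}, Theorem~\ref{thmintro} follows from the next
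statement by undoing the scaling.

\begin{theorem}[Rescaled version of the main theorem]\label{thmmain}
For $q=2,3$, equation~\eqref{pde} has an equilibrium $u^{(q)}\in X_q$ with
positive $q$-th Fourier coefficient, and the following hold.
\begin{itemize}
\item[(a)] There are heteroclinic connections from $0$ to $u^{(q)}$ and
to~$-u^{(q)}$.
\item[(b)] The states $\pm u^{(q)}$ are strict local minimizers of $E$ on~$X$
and are asymptotically stable in~$X$. Their energies satisfy
$E(u^{(2)})<E(u^{(3)})$.
\item[(c)] The global minimizers of $E$ on $X$ are exactly $\pm u^{(2)}$.
\end{itemize}
\end{theorem}

\begin{proof}
The first three steps prove (a) and~(b), and hence the theorem of~\cite{CW}.
The fourth proves~(c).

\medskip
{\bf First step: the connections.}
The linearization at $0$ in $X_q$ has the eigenvalues $-k^2c_k$ for
$k=q,3q,5q,\dots$. The first is positive and the others are negative. By~(F2)
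and~(F1) there is a nonconstant solution $u\colon\R\to X_q$ with $u(t)\to0$ as
$t\to-\infty$. Its energy is negative and decreasing, so its $\omega$-limit
set is a connected set of nonzero equilibria in~$X_q$. By
Lemma~\ref{lemunique} this set is a single point, to which $u(t)$ converges as
$t\to\infty$. The solution $-u$ converges to the opposite point.
By~\eqref{size}, one of the two limits has a positive $q$-th coefficient, and
we call it~$u^{(q)}$. This proves~(a). From~\eqref{size} and~\eqref{numbers} we
also get
\[
  E(u^{(2)})\le-\tfrac13\gamma_2^2<-\tfrac12\gamma_3^2\le E(u^{(3)}).
\]

{\bf Second step: the shape of the equilibria.}
We show that $u^{(q)}=a(e_q+r)$ with $r$ as in Lemma~\ref{lemcouple}.

For $q=3$, write $u^{(3)}=a(e_3+r)$ with $r\in X_3$ and $r_3=0$. Then $r$
contains only modes $k\ge9$. Take $v=r$ in~\eqref{EL}. Since the cube is an
increasing function and $e_3^3=\frac34e_3+\frac14e_9$, we obtain
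\[
  4\|r\|^2\le Q(r)=-a^2\ip{(e_3+r)^3}r\le-a^2\ip{e_3^3}r=-\tfrac14a^2r_9 .
\]
Hence $r_9\le0$, and $\|r\|\le a^2/16\le\gamma_3/8<1/31$ by~\eqref{size}.

For $q=2$ we consider, more generally, any equilibrium $u\in X$ with
$E(u)\le-\frac13\gamma_2^2$. Let $m=9/32$. Then
$\|u^2\|^2\ge\frac43\gamma_2^2>2m^2$ by~\eqref{virial} and~\eqref{numbers}, and
so~\eqref{cs} gives
\[
  m\|u\|^2\le\sqrt2\,m\|u^2\|<\|u^2\|^2=-Q(u),
  \qquad\text{that is,}\qquad
  \sum_{k\ne2}(c_k+m)u_k^2<(\gamma_2-m)u_2^2 .
\]
All weights in the last sum are positive, because $m>\gamma_3$. In particular
$a=u_2\ne0$, and we may discard the odd modes. We have $\gamma_2-m<0.0636$,
whereas $c_4+m>0.382$, $c_6+m>1.57$, and $c_k+m>3.28$ for $k\ge8$. Dividing by
$(\gamma_2-m)a^2$ shows that the even part of $u$ has the form $a(e_2+r)$,
where $r_2=0$ and $r$ satisfies~\eqref{shape}. This applies in particular to
the even function~$u^{(2)}$.

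\medskip
{\bf Third step: stability.}
Let $u=u^{(q)}=a(e_q+r)$. By~\eqref{size} and~\eqref{theta}, the number
$\kappa=\max\{1,\theta_q/a^2\}$ is less than~$3$. The inequality
$Q(v)+\kappa\|uv\|^2\ge0$ holds for $v\in X$ of the same parity as $u$
by~\eqref{same}, and for $v\in X$ of the opposite parity by
Lemma~\ref{lemcouple}. Since $u^2$ is even, this quadratic form has no cross
terms between even and odd functions. The inequality therefore holds on all
of~$X$. Thus the second variation of $E$ at $\pm u$ satisfies
\[
  H(v)=Q(v)+3\|uv\|^2\ge(3-\kappa)\|uv\|^2>0
  \quad\text{for all }v\in X\setminus\{0\},
\]
where the last inequality holds because the zeros of $u$ are isolated.

The form $H(v)-\frac1{16}\|v_x\|^2$ is continuous in the $L^2$-norm, and $X$
embeds compactly in~$L^2$. So positivity of $H$ implies
$H(v)\ge\delta\|v_x\|^2$ for some $\delta>0$, and $\pm u$ are strict local
minimizers. By~\eqref{ode}, the linearization at $\pm u$ is the self-adjoint
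operator on $H^{-1}$ with quadratic form~$-H$. Its spectrum lies in
$(-\infty,-\delta]$, and (F3) completes the proof of~(b).

\medskip
{\bf Fourth step: global minimality.}
The functional $E$ is coercive and weakly lower semicontinuous on~$X$, so it
attains its minimum. Let $u=p+w$ be any minimizer, with $p$ even and $w$ odd,
and put $T=\frac43\gamma_2^2$. Then $u$ is an equilibrium, and
\eqref{trial} and~\eqref{virial} give
\[
  -Q(p)-Q(w)=-4E(u)\ge T .
\]
By the second step, $p=a(e_2+r)$ with $a\neq0$ and $r$ as in
Lemma~\ref{lemcouple}(a). Take $v=w$ in~\eqref{EL}. The odd terms integrate to
zero, which leaves
\begin{equation}\label{split}
  -Q(w)=3\|pw\|^2+\|w^2\|^2 .
\end{equation}
Suppose that $w\ne0$, so that $R=-Q(w)>0$. We have $-Q(p)\le\gamma_2a^2$ and
$R\le\gamma_3\|w\|^2$. Lemma~\ref{lemcouple}(a), \eqref{theta} and~\eqref{cs}
now yield
\[
  3\|pw\|^2\ge\frac{3a^2R}{\theta_2}>\frac{\gamma_2a^2R}{T}\ge-Q(p)\,\frac RT,
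  \qquad
  \|w^2\|^2\ge\frac{R^2}{2\gamma_3^2}\ge-Q(w)\,\frac RT .
\]
Adding these and using~\eqref{split} gives $R>R$, which is absurd. Hence $u$ is
even, and $u=\pm u^{(2)}$ by Lemma~\ref{lemunique}.
\end{proof}

By~(b) the four basins of attraction are open, and by~(a) each of them meets
every neighborhood of~$0$. This is the multistability described in~\cite{CW}.
Each basin also meets the two-dimensional local unstable manifold of $0$ in a
nonempty relatively open set, so each of the four states is reached by
infinitely many heteroclinic orbits.

\section{Verifying the coupling condition}\label{secverify}
It remains to prove Lemma~\ref{lemcouple}. In each case we choose an odd
trigonometric polynomial~$g$, expand $h=g\varphi$ by the rule
$2e_je_k=e_{j+k}+e_{|j-k|}$, and bound $D(h)$ from below
using~\eqref{numbers}. The modes $e_1$ and~$e_5$ appear in $g$ because they
couple $e_2$ with~$e_3$.

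\begin{proof}[Proof of Lemma~\ref{lemcouple}(a)]
Let $g=2e_1+4e_5$, so that $\|g\|^2=20$. The product $h=g\varphi$ is odd. For
odd $k$ its coefficients are
$h_k=\varphi_{k-1}+\varphi_{k+1}+2\varphi_{|k-5|}+2\varphi_{k+5}$, where
$\varphi_0=0$. The Cauchy-Schwarz inequality with the weights
in~\eqref{shape} gives
\begin{align*}
 h_1&=1+2r_4+2r_6, & (h_1-1)^2&\le\tfrac46+\tfrac4{24}=\tfrac56,
   & h_1^2&<3.7,\\
 h_3&=3+r_4+2r_8, & (h_3-3)^2&\le\tfrac16+\tfrac4{48}=\tfrac14,
   & h_3^2&\ge6.25,\\
 h_5&=r_4+r_6+2r_{10}, & h_5^2&\le\tfrac16+\tfrac1{24}+\tfrac4{48}=\tfrac7{24},
   & h_5^2&<0.3,\\
 h_7&=2+r_6+r_8+2r_{12},
   & (h_7-2)^2&\le\tfrac1{24}+\tfrac1{48}+\tfrac4{48}=\tfrac7{48},
   & h_7^2&<5.7 .
\end{align*}
For $k\ge9$ we have $h_k=2r_{k-5}+(r_{k-1}+r_{k+1}+2r_{k+5})$, and all indices
in the parentheses are at least~$8$. The triangle inequality in $\ell^2$
and~\eqref{shape} give
$\sum_{k\ge9}h_k^2\le(2/\sqrt6+4/\sqrt{48})^2<2$. Therefore
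\[
  D(h)\ge\frac{6.25}{0.2574}-\frac{3.7}{0.68}-\frac{0.3}{0.62}
  -\frac{5.7}{2}-\frac24>24.28-5.442-0.484-2.85-0.5>15 .
\]
Since $20/15=\theta_2$, the claim follows from Lemma~\ref{lemtest} applied
in~$Z_3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemcouple}(b)]
Let $g=2e_1+4e_5-2e_7$, so that $\|g\|^2=24$ and $|g|\le8$. The last term is
chosen to remove the mode $e_4$ from $ge_3$, since $c_4$ is small. Indeed,
\begin{equation}\label{products}
  ge_3=3e_2+2e_8-e_{10},\qquad
  ge_9=-e_2+2e_4+e_8+e_{10}+2e_{14}-e_{16}.
\end{equation}
For $j\ge15$ the product $ge_j$ contains only modes $k\ge8$. So the even
function $h=ge_3+gr$ has $h_2=3-r_9$, $h_4=2r_9$ and $h_6=0$. Its modes
$k\ge8$ have total norm at most $\sqrt5+\|gr\|\le\sqrt5+8/31<5/2$. Thus
\begin{equation}\label{three}
  h_2\ge3,\qquad h_4^2+h_6^2\le0.005,\qquad\sum_{k\ge8}h_k^2\le6.25,
\end{equation}
and consequently
\[
  D(h)\ge\frac9{0.3448}-\frac{0.005}{0.1}-\frac{6.25}3>26.1-0.05-2.09>23.9 .
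\]
Since $24/23.9<\theta_3$, the claim follows from Lemma~\ref{lemtest} applied
in~$Z_2$.
\end{proof}

\section{Conclusion and future work}\label{secconcl}
The existence of the four connections depends only on the signs of the
numbers~$c_k$. Their sizes matter only for stability and for the comparison of
energies. Unlike the method of~\cite{CW}, the argument gives no sharp
enclosures of the orbits, and it relies on the symmetry available at mass
zero. The bifurcation diagrams in~\cite{CW} show four further equilibria, of
index one, and suggest that there are no others. Such a classification, which
would exclude further local minimizers, is proved neither there nor here. It
would be a natural next step towards a description of the attractor.

\appendix
\section{Comparison with the data of the computer-assisted proof}\label{app}
This appendix is not used in the proof of Theorem~\ref{thmintro}. It shows that
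$u^{(2)}$ and $u^{(3)}$ can be recognized from rough numerical data, with no
assumption of symmetry.

\begin{lemma}[Recognizing the minimizers]\label{lemid}
Let $u=p+w$ be an equilibrium of~\eqref{pde}, with $p$ even and $w$ odd.
\begin{itemize}
\item[(a)] If $p=a(e_2+r)$ with $a\ge0.69$, $r_2=0$ and $\|r\|\le1/7$, then
$u=u^{(2)}$.
\item[(b)] If $w=a(e_3-0.019e_9+\rho)$ with $a\ge0.59$ and $\|\rho\|\le0.002$,
then $u=u^{(3)}$.
\end{itemize}
\end{lemma}
\begin{proof}
In case~(a), condition~\eqref{shape} holds and $3a^2>\theta_2$. Hence
$Q(w)+3\|pw\|^2\ge0$, and \eqref{split}, which is valid for every equilibrium,
forces $w=0$. In case~(b), take $g$ as in~\eqref{products} and $h=gw/a$. Since
$\|g\rho\|\le0.016$, the bounds~\eqref{three} follow from~\eqref{products}. As
$3a^2>\theta_3$, we get $Q(p)+3\|pw\|^2\ge0$. Now \eqref{split} with $p$ and
$w$ interchanged forces $p=0$. In both cases Lemma~\ref{lemunique} finishes the
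proof.
\end{proof}

The system studied in~\cite{CW} is~\eqref{ode} in the variables $a_k=u_k/2$.
The two stable blocks in \cite[Appendix~A]{CW} are centered at sequences whose
largest entries are
\begin{align*}
  a_2&=0.3484, & a_6&=-2.108\cdot10^{-2}, & a_{10}&=1.207\cdot10^{-3}
    &&\text{(suspected global minimizer)},\\
  a_3&=0.2956, & a_9&=-5.613\cdot10^{-3}, & a_{15}&=1.062\cdot10^{-4}
    &&\text{(local minimizer)}.
\end{align*}
In each block, the moduli of the remaining entries and all the radii add up to
less than $4\cdot10^{-4}$. (The first $39$ radii refer to an eigenbasis, which
we read as consisting of unit vectors.) The enclosed equilibria therefore
satisfy (a) and~(b) of Lemma~\ref{lemid}, respectively.

\end{document}
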